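\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{result*}{Main Result}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\RP}{{\mathbb{RP}}}
\newcommand{\vol}{\operatorname{vol}}

\title{Parallelograms and Asymmetry in Hilbert's Fourth Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\'Alvarez Paiva proved that a geodesically reversible Zoll Finsler metric differs from a reversible one by an exact
$1$-form, and so reduced the asymmetric version of Hilbert's fourth problem on $\RP^n$ to the symmetric one.
We give a short, self-contained proof that uses neither the Brunn-Minkowski inequality nor the weak Blaschke
conjecture, and that never compares the volumes of two metrics. It consists of averaging over the geodesic flow
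and inscribing parallelograms in a convex body.
\end{abstract}
\maketitle

\section{Introduction}

In 1996 Almgren asked whether a variational problem in the plane whose extremals are straight lines must become
reversible once a suitable differential is subtracted from its Lagrangian. Asymmetric norms show that it need not.
On the projective plane, however, the answer changes (see~\cite{AP13} for the history):

\begin{theorem*}[Berck]
If the geodesics of a Finsler metric on $\RP^2$ are the projective lines, then the metric differs from a reversible
one by an exact $1$-form.
\end{theorem*}

\'Alvarez Paiva found that only two properties of the lines matter. Call a Finsler metric {\it geodesically reversible}
if its geodesics, run backwards, are again geodesics up to parametrization. Call it {\it Zoll} if its geodesics all
close up and the prime closed geodesics have a common length. The purpose of this note is to give an elementary proof
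of his theorem.

\begin{result*}[\'Alvarez Paiva~\cite{AP13,AP21}]
Every geodesically reversible Zoll metric $L$ on a closed manifold $M$ can be written as $L=\bar L+d\varphi$, where
$\bar L$ is a reversible Zoll metric and $\varphi$ is a smooth function on $M$.
\end{result*}

In~\cite{AP13} the manifold is assumed to be diffeomorphic to a compact rank-one symmetric space. The proof there
combines two substantial theorems. The weak Blaschke conjecture, proved by Weinstein, Yang, and Reznikov, shows that $L$
and its symmetrization have the same Holmes-Thompson volume. The equality case of the Brunn-Minkowski inequality then
shows that they differ by a $1$-form. The final version of that paper~\cite[Theorem~II]{AP21} removes the assumption
on the topology of $M$, but is still based on the Holmes-Thompson volume and the Brunn-Minkowski theorem.

The proof below works with the geodesic flow of $L$ alone. The hypotheses say that $L(-v)-L(v)$ has mean zero along
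each geodesic, so it has mean zero over all unit vectors. On the other hand, its mean over the unit vectors at a single
point is positive unless $L(-v)-L(v)$ is linear there. We prove this last fact from scratch, equality case included,
by testing a support function on the vertices of a parallelogram.

\section{Preliminaries}

A convex body $K\subset\R^n$ is {\it quadratically convex} if its boundary is smooth and has positive-definite second
fundamental form. For $n=1$ this means that $K$ is an interval, and the area measure $dS$ on $\partial K$ counts its two
endpoints. The outer unit normal $\nu:\partial K\to S^{n-1}$ is a diffeomorphism, and the support function
$h_K(u)=\max_{q\in K}u\cdot q$ satisfies $h_K(\nu(p))=\nu(p)\cdot p$. By the divergence theorem,
\begin{equation}\label{volume}
\int_{\partial K}h_K(\nu)\,dS=n\vol(K).
\end{equation}
We shall compare this integral with the one obtained by reversing the normal.

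\begin{definition*}
For a quadratically convex body $K$, set
$$
I(K):=\int_{\partial K}h_K(-\nu)\,dS .
$$
The {\it opposite} of a point $p\in\partial K$ is the point $\hat p\in\partial K$ with $\nu(\hat p)=-\nu(p)$.
\end{definition*}

The point $\hat p$ depends continuously on $p$, and it is the only point of $K$ at which $q\mapsto-\nu(p)\cdot q$
attains its maximum $h_K(-\nu(p))$.

As in~\cite{AP13}, a {\it Finsler metric} is a function $L$ on $TM$, smooth away from the zero section, that restricts
on each $T_xM$ to the support function of a quadratically convex body $D_x^*M\subset T_x^*M$ with the origin in its
interior. It is {\it reversible} if $L(-v)=L(v)$ for all $v$. Let $H$ be the dual norm on $T^*M$ and let
$S^*M=\{H=1\}$ be the union of the boundaries $\partial D_x^*M$. The orbits of the Hamiltonian flow $\Phi_t$ of $H$ on
$S^*M$ project to the unit-speed geodesics. In canonical coordinates $(x,p)$ their velocity is
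$v=\partial H/\partial p$, a positive multiple of the outer normal $\nu$ of $D_x^*M$. Since the Hamiltonian flow
preserves both $H$ and $dx\,dp$, it preserves the {\it Liouville measure} $\mu$ on $S^*M$, given in these coordinates by
\begin{equation}\label{liouville}
d\mu=\frac{dS\,dx}{|v|}.
\end{equation}
Here $|v|$ is the Euclidean length of $v$, and $dS$ is Euclidean area on $\partial D_x^*M$.

The ingredients of the proof have classical antecedents. The inequality in the first lemma below is not new: it is
Minkowski's first inequality for the pair $K,-K$, which is usually deduced from the Brunn-Minkowski
theorem~\cite[\S7.2]{Schneider}. Our direct argument is inspired by the proof of the isodiametric inequality, where $n$
Steiner symmetrizations make a set centrally symmetric~\cite[\S2.2]{EG}; the bodies $K_t$ below are the horizontal
sections of a Steiner symmetral. Averaging one metric over the geodesics of another is a familiar device (see, for
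example,~\cite{CD}), and the averaging identity we use is a form of Santal\'o's formula, which also appears
in~\cite{AP21}. The closedness of the $1$-form in the last step is Crampin's observation~\cite{Crampin}, which we
reprove by the superposition argument of~\cite{AP21}.

\section{Proof of the Main Theorem}

We begin with a single convex body.

\begin{lemma*}
If $K\subset\R^n$ is quadratically convex, then $I(K)\geq n\vol(K)$. If equality holds, then $h_K(u)-h_K(-u)$ is a
linear function of $u$.
\end{lemma*}

\begin{proof}
We use induction on $n$. If $K=[a,b]$, then $I(K)=b-a$ and $h_K(u)-h_K(-u)=(a+b)u$.

Let $n\geq2$. Choose orthonormal coordinates on $\R^n=\R^{n-1}\times\R$, call the last direction vertical, and let
$\Omega\subset\R^{n-1}$ be the interior of the projection of $K$. Apart from the null set where $\nu$ is horizontal,
$\partial K$ consists of the graphs of two smooth functions $g<f$ on $\Omega$. We have $-\nu\,dS=(\nabla f,-1)\,dy$ on
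the upper graph and $-\nu\,dS=(-\nabla g,1)\,dy$ on the lower one.

The chord length $w=f-g$ has negative-definite Hessian and tends to zero at $\partial\Omega$. Hence its only critical
point is its maximum, and for $0<t<\max w$ the set $K_t=\{w\geq t\}$ is a quadratically convex body in $\R^{n-1}$ with
outer normal $-\nabla w/|\nabla w|$.

Given a non-critical point $y\in\Omega$, let $\hat y$ be its opposite on the boundary of $K_{w(y)}$. Since
$w(\hat y)=w(y)$, the points
$$
p=(y,f(y)),\quad q=(y,g(y)),\quad p'=(\hat y,g(\hat y)),\quad q'=(\hat y,f(\hat y))
$$
form a parallelogram inscribed in $K$; that is, $p+p'=q+q'$. Testing the support function on $p'$ and $q'$, with all
gradients taken at $y$, gives
\begin{equation}\label{test}
\begin{aligned}
h_K(\nabla f,-1)+h_K(-\nabla g,1)
&\geq(\nabla f,-1)\cdot p'+(-\nabla g,1)\cdot q'\\
&=w(\hat y)+\nabla w\cdot\hat y\\
&=w(y)+h_{K_{w(y)}}(\nabla w),
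\end{aligned}
\end{equation}
with equality only if $p'=\hat p$ and $q'=\hat q$. Now integrate over $\Omega$. The last term is integrable because it
is bounded by a multiple of $|\nabla w|$, whose integral is at most the area of $\partial K$. The coarea formula and
the induction hypothesis yield
\begin{align*}
I(K)&\geq\vol(K)+\int_0^{\max w}I(K_t)\,dt\\
&\geq\vol(K)+(n-1)\int_0^{\max w}\vol(K_t)\,dt=n\vol(K).
\end{align*}

If $I(K)=n\vol(K)$, then \eqref{test} is an equality for almost every $y$. Thus $p+\hat p=q+\hat q$ for the endpoints
$p,q$ of almost every vertical chord and, by continuity, of every vertical chord. The vertical direction was
arbitrary, so $p+\hat p$ is a constant vector $c$ on $\partial K$. For $u=\nu(p)$ we obtain
$h_K(u)-h_K(-u)=u\cdot p+u\cdot\hat p=u\cdot c$, and homogeneity extends this to all $u$.
\end{proof}

Applied in every cotangent space, the lemma says that on average it takes at least as long to retrace a geodesic as to
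follow it.

\begin{lemma*}
On any closed Finsler manifold $(M,L)$,
$$
\int_{S^*M}\bigl(L(-v)-L(v)\bigr)\,d\mu\geq0 .
$$
If equality holds, then $\beta(v):=(L(v)-L(-v))/2$ is a smooth $1$-form on $M$.
\end{lemma*}

\begin{proof}
In canonical coordinates $L(\pm v)/|v|=h_{D_x^*M}(\pm\nu)$. By \eqref{volume} and \eqref{liouville}, the integral above
equals the integral over $M$ of the density
$$
\bigl(I(D_x^*M)-n\vol(D_x^*M)\bigr)\,dx .
$$
This density is continuous and, by the previous lemma, non-negative. If its integral is zero, it vanishes at every
point, and the same lemma shows that $\beta$ is linear on every tangent space. The coefficients
$\beta(\partial/\partial x_i)$ are smooth because $L$ is smooth away from the zero section.
\end{proof}

\begin{proof}[Proof of the Main Result]
Let $\ell$ be the common length of the prime closed geodesics. The reverse of such a geodesic is again a prime closed
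geodesic, and so it too has length $\ell$. Therefore every unit-speed geodesic $\gamma$ satisfies
\begin{equation}\label{period}
\int_0^\ell\bigl(L(-\dot\gamma)-L(\dot\gamma)\bigr)\,dt=0 .
\end{equation}
Write $\psi$ for the function $L(-v)-L(v)$ on $S^*M$. By the invariance of $\mu$ and Fubini's theorem,
$$
\ell\int_{S^*M}\psi\,d\mu=\int_{S^*M}\left(\int_0^\ell\psi\circ\Phi_t\,dt\right)d\mu=0 .
$$
The second lemma now shows that $\beta$ is a $1$-form.

By geodesic reversibility, every geodesic $\gamma$ is an extremal of both Lagrangians $L(v)$ and $L(-v)$, and hence of
$\beta$. The Euler-Lagrange equation of $\beta$ reads $d\beta(\dot\gamma,\cdot)=0$. There are geodesics in all
directions, so $\beta$ is closed. By \eqref{period}, its integral over every closed geodesic is zero. Since every
non-trivial free homotopy class of loops in $M$ contains a closed geodesic (a shortest loop in the class), all periods
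of $\beta$ vanish and $\beta=d\varphi$.

Finally, $\bar L:=L-d\varphi$ equals $(L(v)+L(-v))/2$, so it is reversible and positive on non-zero vectors. Its
co-discs are translates of those of $L$, so it is a Finsler metric. Subtracting $d\varphi$ changes neither the
unparametrized geodesics nor the lengths of closed curves, and therefore $\bar L$ is Zoll.
\end{proof}

\end{document}
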